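\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title[Cohomology of uniform lattices of $\SO(n,\mathbb H)$]
{A short proof that every uniform lattice of $\SO(n,\mathbb H)$,
$n\ge6$, has non-invariant cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{22E40, 22E46, 11F27}

\begin{abstract}
Let $\Lambda$ be a uniform lattice in $G=\SO(n,\mathbb H)$, $n\ge6$. We show
that the cohomological representation $A_\q$ of type $(n-2,n-2)$ considered by
Mondal and Sankaran occurs in $L^2(\Lambda\backslash G)$. This gives their
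non-vanishing theorems for $\Lambda$ itself, with no hypothesis on Cartan
involutions. The representation is a theta lift of a Hilbert cusp form of level
one, and one local computation makes the lift invariant under $\Lambda$. We also
give a one-page geometric proof of the weaker statement in which $\Lambda$ may
be replaced by a subgroup of finite index, under their hypothesis.
\end{abstract}
\maketitle

\section{Introduction}
Put $G=\SO(n,\mathbb H)\cong\SO^*(2n)$, $K=U(n)$ and $X=G/K$. The space $X$ is
Hermitian symmetric of complex dimension $\binom n2$, with compact dual
$X_u=\SO(2n)/U(n)$. A torsionless uniform lattice $\Lambda\subset G$ gives a
compact K\"ahler manifold $X_\Lambda=\Lambda\backslash X$, and Matsushima's
formula \cite[Ch.~VII]{bw} reads
\begin{equation}\label{mats}
H^*(X_\Lambda;\C)=\bigoplus_\pi m(\pi,\Lambda)\,H^*(\mathfrak g,K;\pi),
\end{equation}
where $m(\pi,\Lambda)$ is the multiplicity of $\pi$ in
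$L^2(\Lambda\backslash G)$. The trivial representation contributes the image of
the Matsushima homomorphism $H^*(X_u;\C)\to H^*(X_\Lambda;\C)$. We call the
classes in this image \emph{invariant}.

Let $\mathbf G$ be an $F$-structure on $G$ of type $DIII_u$ in the sense of
\cite{ms}. This means that $F\subset\R$ is a totally real field and that
$\mathbf G(\mathcal O_F)$ is a uniform lattice in $G$. Let $\q$ be the
$\theta$-stable parabolic subalgebra defined by $(1,0,\dots,0,-1)$. It has type
$(n-2,n-2)$; see \S\ref{aq}.

\begin{theorem}\label{main1}
Let $n\ge6$, and let $\Lambda\subset G$ be any torsionless lattice commensurable
with $\mathbf G(\mathcal O_F)$. Then $H^{p,p}(X_\Lambda)$ contains a
non-invariant class whenever $n-2\le p\le\binom n2-(n-2)$. So does
$H^{n(n-1)/2}(X_\Lambda;\C)$.
\end{theorem}

We deduce this from the following result.

\begin{theorem}\label{main2}
Let $n\ge6$. Then $m(A_\q,\Lambda)>0$ for every lattice $\Lambda\subset G$
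commensurable with $\mathbf G(\mathcal O_F)$.
\end{theorem}

By Margulis's arithmeticity theorem, all uniform lattices are covered. These
statements contain Theorems 1.1 and 1.2 of Mondal and Sankaran \cite{ms}. They
assume $n\ge8$ and $n\ge9$ respectively, and require an $F$-rational Cartan
involution of diagonal type. Their assertion about the middle degree concerns odd
$n$ and a cofinal family of subgroups. They use the special cycles of Millson and
Raghunathan \cite{mr}, as does their sequel \cite{ms2} on other Hermitian groups.

The delicate point is that the theorems concern $\Lambda$ itself. In
\cite[\S2.7]{ms}, non-invariance of a cycle $C$ is carried down a covering
$\pi\colon X_\Gamma\to X_\Lambda$ by taking $\pi^*[\pi(C)]$ to be proportional
to $[C]$. For a Galois covering it is instead proportional to the sum of all deck
translates of $[C]$, and the non-invariant parts may cancel in that sum. So that
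argument yields the conclusions only for a subgroup of finite index.

Our proof needs no descent. We lift a Hilbert cusp form of level one to $G$ by
theta series. At each finite place, the lift depends on the test vector only
through a homogeneous function on the cone of isotropic vectors, and this
function can be prescribed. We take it to be a power of a norm that $\Lambda$
preserves. The lift is then non-zero and $\Lambda$-invariant.

This computation (Lemma~\ref{finite}) is the only place where work is needed. No
involutions, orientations or intersection numbers enter, and parabolic
subalgebras need not be classified. In exchange we quote three standard results
on theta series: the Saito--Kurokawa lifting, Rallis's inner product formula in
the convergent range, and the real theta correspondence in the stable range. The
proof is therefore shorter than that of \cite{ms} and free of case analysis, but
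it is not more elementary. For the finite-index statement there is a proof that
is both short and elementary, and we give it in \S\ref{cycles}, independently of
the rest.

The use of theta series to produce cohomology goes back to Kazhdan and to Borel
and Wallach \cite[Ch.~VIII]{bw}. The closest work is that of Li \cite{li92},
whose use of the inner product formula we follow. He works at sufficiently deep
level, and, as noted in \cite{ms2}, his results do not include our $A_\q$. For
Kudla--Millson lifts at a fixed level see \cite{bf,lzz}. Letting similitudes act
on the Weil representation is a standard device; see \cite{hk}.

Section~\ref{lattices} describes the lattices and $A_\q$, and \S\ref{theta}
constructs the lift. The theorems are proved in \S\ref{proofs}.

\section{Arithmetic lattices and the representation $A_\q$}\label{lattices}
\subsection{$F$-structures}
Let $\iota$ be the given real place of $F$. By the classification of forms
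\cite[Ch.~18]{morris}, we may take $\mathbf G$ to be the unitary group of a
skew-hermitian form $\langle\,,\rangle$ on a right vector space $V$ of dimension
$n$ over a quaternion algebra $D/F$ ramified at $\iota$. Then
$G=\mathbf G(F_\iota)$. Write $N$ for the reduced norm, $D_0$ for the pure
quaternions, and $E=\operatorname{End}_D(V)$.

Since $\mathbf G(\mathcal O_F)$ is discrete in $G$, the group $\mathbf G(F_v)$ is
compact at each real place $v\ne\iota$. There $D$ splits and $V$ is definite. Such
places exist. Otherwise $V$ would be isotropic at every place, hence over $F$
\cite[Ch.~10]{sch}, and the lattice would not be uniform. So
$r:=[F:\mathbb Q]\ge2$.

\begin{lemma}\label{order}
The group $\Lambda$ normalises an $\mathcal O_F$-order $\mathfrak O\subset E$.
Every $\lambda\in\Lambda$ equals $\gamma/\sqrt\nu$, where $\gamma\in E$ is a
similitude of $V$ with totally positive multiplier $\nu\in F$.
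\end{lemma}
\begin{proof}
Choose $\Gamma\subset\mathbf G(\mathcal O_F)$ normal of finite index in
$\Lambda$. By Borel density $\Gamma$ spans $E$ over $F$, so its
$\mathcal O_F$-span is an order normalised by $\Lambda$. By Skolem--Noether,
$\gamma=c\lambda$ lies in $E$ for some real $c>0$. Its multiplier $\nu=c^2$ lies
in $F$, and is positive at the other real places because $V$ is definite there.
\end{proof}

\subsection{$\theta$-stable parabolic subalgebras}\label{aq}
Let $\mathfrak g=\mathfrak k\oplus\mathfrak p$ be the complexified Cartan
decomposition. The weights of $\mathfrak p$ are $\pm(\epsilon_i+\epsilon_l)$,
$i<l$. A real vector $x=(x_1\ge\dots\ge x_n)$ defines a $\theta$-stable parabolic
subalgebra $\q_x$. Let $\mu_x$ be the sum of the weights of $\mathfrak p$ that
are positive on $x$. We use these results of Vogan and Zuckerman \cite{vz}.
\begin{itemize}
\item[(A)] The irreducible unitary representations with non-zero
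$(\mathfrak g,K)$-cohomology are the $A_{\q_x}$. The highest weight $\mu$ of any
$K$-type of $A_{\q_x}$ satisfies $\mu(x)\ge\mu_x(x)$.
\item[(B)] An irreducible unitary representation that contains the $K$-type
$\mu_x$ and has infinitesimal character $(n-1,\dots,1,0)$ is $A_{\q_x}$
\cite[Proposition 6.1]{vz}.
\end{itemize}
For $x=(1,0,\dots,0,-1)$ the positive weights are $\epsilon_1+\epsilon_i$ and
$-\epsilon_i-\epsilon_n$, with $1<i<n$. Thus $\mu_x=(n-2)(\epsilon_1-\epsilon_n)$,
and $H^{n-2,n-2}(\mathfrak g,K;A_\q)\ne0$.

\section{Theta lifts and $L^2(\Gamma\backslash G)$}\label{theta}
In this section $n\ge6$. Let $\A$ be the adele ring of $F$, and $\psi$ the
character of $\A/F$ equal to $e^{2\pi ix}$ at the real places. Let $\chi$ be the
quadratic Hecke character attached to $(-1)^n\det V$, where $\det V$ is the
reduced norm of a Gram matrix. At each real place, $\chi_v=\mathrm{sgn}^n$.

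Let $\widetilde H\subset GL_2(D)$ and $H$ be the similitude and isometry groups of
the hermitian form $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
Thus $H(F_\iota)=\Sp(1,1)$, and $H(F_v)=\Sp_4(F_v)$ where $D$ splits. For
$a\in D^\times$, $b\in D_0$ and $t\in F^\times$, put
\[
\mathbf m(a)=\begin{pmatrix}a&0\\0&\bar a^{-1}\end{pmatrix},\qquad
\mathbf u(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad
\mathbf d(t)=\begin{pmatrix}1&0\\0&t\end{pmatrix}.
\]
Let $U=\{\mathbf u(b)\}$. The parabolic subgroup $P=\mathbf m(D^\times)U$ of $H$
has modulus $\delta=|Na|^3$. Modulo its centre, $\widetilde H$ is $\SO(Y)$, where
$Y$ is the sum of $(D_0,N)$ and a hyperbolic plane \cite[Lemma 2.1]{iy}.

\subsection{A cuspidal representation of $H$}
\begin{lemma}\label{hilbert}
There is a cuspidal representation $\pi$ of $PGL_2(\A)$ which is holomorphic of
parallel weight $2n-2$ and unramified at every finite place.
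\end{lemma}
\begin{proof}
For even $k\ge4$, let $E_k$ be the Eisenstein series on $PGL_2(\A)$ of level one
and weight $k$ with constant term $1$. Its Fourier coefficient at the unit ideal
is $a_k=2^r/\zeta_F(1-k)$ \cite[\S3]{sh}. The functional equation and Minkowski's
bound $\Delta_F\ge2^r$ for the discriminant give
\[
\Bigl|\frac{a_{k+2}}{a_k}\Bigr|
=\Bigl(\frac{4\pi^2}{k(k+1)}\Bigr)^r\frac{\zeta_F(k)}{\Delta_F^2\,\zeta_F(k+2)}
\le\Bigl(\frac{\pi^2\zeta(4)}{20}\Bigr)^r<\frac12 .
\]
Since $1$ is not a sum of two totally positive integers, the cusp form
$E_4E_{2n-6}-E_{2n-2}$ has the coefficient $a_4+a_{2n-6}-a_{2n-2}\ne0$.
\end{proof}

At a finite place, $\pi_v$ is induced from $(|\cdot|^{z_v},|\cdot|^{-z_v})$, and
unitarity gives $|\operatorname{Re}z_v|<\frac12$. The next statement is a case of
the Saito--Kurokawa lifting \cite{ps}, which Gan \cite{gan} extended to inner
forms.

\begin{proposition}\label{sk}
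There is a cuspidal representation $\tilde\tau$ of $\widetilde H(\A)$, trivial on
the centre, with the following components.
\begin{itemize}
\item[(a)] For finite $v$, $\tilde\tau_v$ is the space of smooth functions with
\[
f(\mathbf u(b)\mathbf m(a)\mathbf d(t)h)=\chi_v(Na/t)\,|Na/t|^{z_v+3/2}f(h).
\]
It is irreducible under $H(F_v)$.
\item[(b)] For real $v\ne\iota$, $\tilde\tau_v$ restricts to $\Sp_4(\R)$ as the
sum of the holomorphic discrete series of scalar weight $n$ and its
contragredient.
\item[(c)] $\tilde\tau_\iota$ is irreducible under $\Sp(1,1)$ and has
infinitesimal character $(n-1,n-2)$. Its $\Sp(1)\times\Sp(1)$-types are
$S^j\C^2\boxtimes S^j\C^2$, $j\ge n-2$.
\end{itemize}
\end{proposition}
\begin{proof}
We check the conditions for the lifting. Let $\eta$ be the product of $\chi$ and
the quadratic character attached to $-1$. By Waldspurger's theorem (in the form
\cite[Theorem 1.1]{iy}, with $m=1$), the metaplectic principal series attached to
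$\psi_v$ and $\eta_v|\cdot|^{z_v}$ are the finite components of a cuspidal
representation $\sigma$ of $\widetilde{SL}_2(\A)$, holomorphic of weight
$n-\frac12$, provided that $\prod_{v<\infty}\eta_v(-1)=(-1)^{r(n-1)}$. This holds
because $\eta_v=\mathrm{sgn}^{n-1}$ at the real places.

Consider the theta lift of $\sigma$ to $O(Y)$. At finite places the local lifts
are the induced representations (a) \cite{gan}; for their irreducibility see
\cite[Proposition 3.1]{iy}. At a real place, the lift to $O(a,b)$ has as its
$O(a)\times O(b)$-types the spaces of spherical harmonics
\begin{equation}\label{harm}
\mathcal H^j(\R^a)\otimes\mathcal H^l(\R^b),\qquad
j-l+\tfrac{a-b}2\in n-\tfrac12+2\mathbb Z_{\ge0}.
\end{equation}
When $a+b=5$ its infinitesimal character is $(n-\frac32,\frac12)$ \cite{rs}, which
is $(n-1,n-2)$ in symplectic coordinates. The signatures $(2,3)$ and $(4,1)$ of $Y$
give (b) and (c).

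The constant term of the global lift is a lift to $O(D_0)$. It vanishes, because
$D_0$ has signature $(1,2)$ at real $v\ne\iota$ and \eqref{harm} then has no
solution. So the lift is cuspidal.

Its Fourier coefficient at $0\ne b\in D_0$ is non-zero as soon as $\sigma$ has a
non-zero coefficient at $Nb$. The numbers $Nb$ are the $t\in F^\times$ such that
$-t$ is a non-square wherever $D$ ramifies. At $\iota$ this holds for every
coefficient of $\sigma$. At a finite place, $\sigma_v$ has Whittaker functionals
for all non-trivial characters. Convolution along the unipotent subgroup at the
finite ramified places therefore gives a non-zero form in $\sigma$ whose
coefficients are supported on such $t$. So the lift is non-zero, and we take an
irreducible constituent.
\end{proof}

Under $H(\A)$, $\tilde\tau$ is a sum of $2^{r-1}$ irreducible pieces, which the
$\mathbf d(t)$, $t\in F^\times$, permute transitively. As
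$f(h\mathbf d(t))=f(\mathbf d(t)^{-1}h\mathbf d(t))$, restriction of functions to
$H(\A)$ is non-zero, hence injective, on every piece.

\subsection{The inner product formula}
The Weil representation $\omega$ of $H(\A)$ on the Schwartz space
$\mathcal S(V(\A))$ commutes with $\mathbf G(\A)$ and satisfies
\begin{align*}
\omega(\mathbf m(a))\phi(x)&=\chi(Na)|Na|^n\phi(xa),\\
\omega(\mathbf u(b))\phi(x)&=\psi\bigl(\tfrac12\tr(b\langle x,x\rangle)\bigr)\phi(x).
\end{align*}
At real $v\ne\iota$, the Gaussian generates one of the two summands in (b). Let
$\tau=\otimes\tau_v$ be the piece of $\tilde\tau$ that has the other summand at
each such place. On smooth vectors of $\omega_v\otimes\tau_v$, with $H(F_v)$
acting diagonally, put
\[
Z_v(w,w')=\int_{H(F_v)}(hw,w')\,dh .
\]
The matrix coefficients of $\omega_v$ are integrable, since $n>4$. For almost all
$v$ there is an unramified unit vector $w_v^0$, and the Cartan decomposition gives
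$Z_v(w_v^0,w_v^0)=1+O(q_v^{4-n})$, where $q_v$ is the order of the residue field.

At real $v\ne\iota$ we \emph{always} take $w_v$ to be the tensor product of the
Gaussian with the dual vector in $\tau_v$. It is fixed by $\mathbf G(F_v)$. Also
$Z_v(w_v,w_v)>0$, since the integrand is the squared modulus of a matrix
coefficient.

For such a vector $w=\otimes w_v=\phi\otimes f$ in $\omega\otimes\tau$, define
\[
\vartheta_w(g)=\int_{H(F)\backslash H(\A)}\sum_{x\in V}
(\omega(h)\phi)(g^{-1}x)\,f(h)\,dh\qquad(g\in G),
\]
and extend linearly. The map $w\mapsto\vartheta_w$ is $G$-equivariant, and each
$\vartheta_w$ is left invariant under a congruence subgroup $\Gamma$. Write
$(\vartheta_w,\vartheta_{w'})$ for the mean of
$\vartheta_w\overline{\vartheta_{w'}}$ over $\Gamma\backslash G$. With suitable
Haar measures, Rallis's inner product formula \cite[\S2]{li92} is the absolutely
convergent product
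\begin{equation}\label{rallis}
(\vartheta_w,\vartheta_{w'})=\prod_vZ_v(w_v,w_v').
\end{equation}

The mean is usually taken over $\mathbf G(F)\backslash\mathbf G(\A)$. It enters
the proof only through the Siegel--Weil formula for $V^2$. Weil proves that
formula, for $n>5$, for any probability measure on this compact space that is
invariant under $\mathbf G(F_v)$ at one place where $V$ has a totally isotropic
plane \cite[Th\'eor\`emes 4 and 5]{weil}. The place $\iota$ qualifies. Applying
this to the normalised Haar measure on an open orbit of
$\mathbf G(F\otimes\R)K_f$, with $K_f$ compact open, gives \eqref{rallis} as
stated.

\subsection{The action of $\Lambda$}
Let $\lambda=\gamma/\sqrt\nu$ be as in Lemma~\ref{order}, and put
$\mathbf d=\mathbf d(\nu)$. At each place define
\[
\gamma(\phi\otimes f)=L\phi\otimes\tilde\tau_v(\mathbf d)f,\qquad
L\phi(x)=|\nu|_v^{-n}\phi(\gamma^{-1}x).
\]
This fixes $w_v^0$ for almost all $v$. We have
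\begin{equation}\label{sim}
\omega(h)L=L\,\omega(\mathbf d^{-1}h\mathbf d).
\end{equation}
Indeed, this is clear on $U$. It follows on the opposite unipotent group by Fourier
transform, and these two groups generate $H(F_v)$. Let $\gamma_f$ denote the action
of $\gamma$ at the finite places only.

\begin{lemma}\label{move}
$\vartheta_{\gamma_fw}(\lambda g)=\vartheta_w(g)$ for all $g\in G$.
\end{lemma}
\begin{proof}
By equivariance we may take $g=1$. First let $\gamma$ act at all places. It
permutes $V$, and $f(h\mathbf d)=f(\mathbf d^{-1}h\mathbf d)$. So \eqref{sim} and a
change of variable give $\vartheta_{\gamma w}(1)=\vartheta_w(1)$.

At a real place, $\gamma$ acts as the product of
$\gamma/\sqrt\nu\in\mathbf G(F_v)$ and $\mathbf m(1/\sqrt\nu)\in H(F_v)$. The
second factor does not change the lift. The first is $\lambda$ at $\iota$, and
fixes $w_v$ at the other real places.
\end{proof}

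\subsection{The place $\iota$}
\begin{lemma}\label{real}
The form $Z_\iota$ is positive semidefinite, and the unitary representation of $G$
that it defines is $A_\q$.
\end{lemma}
\begin{proof}
The pair $(\Sp(1,1),G)$ is in the stable range, since $n\ge4$. By Li's theorem
\cite{li89}, $Z_\iota$ is non-zero and positive semidefinite, and defines an
irreducible unitary representation, the theta lift of $\tau_\iota^\vee$. The
infinitesimal character of the lift is obtained by appending $(n-3,\dots,0)$ to
$(n-1,n-2)$. The type $S^j\C^2\boxtimes S^j\C^2$ has degree $2j$, and corresponds
in the joint harmonics to the $K$-type $j(\epsilon_1-\epsilon_n)$. See
\cite{lptz} for both facts.

By Howe \cite{howe}, the $K$-type corresponding to a type of least degree occurs in
the lift. By Proposition~\ref{sk}(c), this is $(n-2)(\epsilon_1-\epsilon_n)$. Now
apply (B).
\end{proof}

\subsection{The finite places}
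Fix a finite place $v$ and omit it from the notation. For $x\in V$ define
$T_x\in E$ by $T_xy=x\langle x,y\rangle$. Then $T_{xa}=N(a)T_x$ and
$T_{\gamma x}=\nu\gamma T_x\gamma^{-1}$. Put $\rho(x)=\|T_x\|$, for the norm on $E$
defined by the lattice $\mathfrak O_v$. Since $\gamma$ normalises $\mathfrak O$,
\begin{equation}\label{rho}
\rho(xa)=|Na|\,\rho(x),\qquad \rho(\gamma x)=|\nu|\,\rho(x).
\end{equation}

Let $\Omega=\{x:\langle x,x\rangle=0,\ T_x\ne0\}$. The group $D^\times$ acts freely
on $\Omega$. The quotient is the flag variety of isotropic $D$-lines, which is
compact and non-empty. The measure $dx/d\langle x,x\rangle$ on $\Omega$ is
multiplied by $|Na|^{2n-3}$ under $x\mapsto xa$. Fourier inversion on $D_0$
\cite[Proposition 6]{weil} gives
\begin{equation}\label{fourier}
\int_U(\omega(u)\phi,\phi')\,du=\int_\Omega\phi\,\overline{\phi'} .
\end{equation}

Put $s=z_v+n-\frac32$, so that $n-2<\operatorname{Re}s<n-1$. Choose a compact open
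subgroup $B$ with $H=PB$. For $w=\phi\otimes f$ and $x\in\Omega$, define
\begin{align*}
Mw(x)&=\int_{U\backslash H}(\omega(h)\phi)(x)\,f(h)\,dh\\
&=\int_Bf(k)\int_{D^\times}(\omega(k)\phi)(xa)\,|Na|^s\,d^\times a\,dk .
\end{align*}
This converges absolutely, since $\operatorname{Re}s>1$, and
$Mw(xa)=|Na|^{-s}Mw(x)$.

\begin{lemma}\label{finite}
\begin{itemize}
\item[(i)] $Z(w,\cdot)=0$ if and only if $Mw=0$.
\item[(ii)] There is a $w$ such that $Mw$ is a non-zero multiple of $\rho^{-s}$.
For almost all $v$ one can take $w=w^0$.
\item[(iii)] For this $w$ we have $Z(\gamma w,\cdot)=\chi_v(\nu)Z(w,\cdot)$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) The functionals $(\,\cdot\,,f')$ with $f'\in\tau$ are exactly the smooth
functionals on $\tau$. These are the maps $f\mapsto\int_Bf\bar\beta$ with $\beta$
locally constant on $B$. Given $\phi'\otimes f'$, put
$\phi''=\int_B\beta(k)\omega(k)\phi'\,dk$. Substituting $h\mapsto k^{-1}h$ and then
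using \eqref{fourier}, we get
\[
Z(w,\phi'\otimes f')=\int_H(\omega(h)\phi,\phi'')\,f(h)\,dh
=\int_\Omega Mw\;\overline{\phi''}.
\]
Every Schwartz function occurs as $\phi''$: concentrate $\beta$ near $1$. This gives
(i).

Both interchanges of integrals are justified by absolute convergence. For the first,
extend $\delta$ to a right $B$-invariant function. Then $|f|\ll\delta^e$ with
$0<e<1$, and $\int_B\delta(kh)\,dk$ is constant in $h$. So $\int_B|f(kh)|\,dk$ is
bounded, by H\"older's inequality. For the second,
$\int_\Omega\rho^{-\operatorname{Re}s}|\phi''|$ is finite because
$2n-3-\operatorname{Re}s>1$.

(ii) As $\Omega/D^\times$ is compact, there is a locally constant, compactly
supported $\alpha$ on $\Omega$ with $\int_{D^\times}\alpha(xa)\,d^\times a=1$ for
all $x$. Extend $\alpha\rho^{-s}$ to a Schwartz function $\phi$ on $V$. Let $B'$ be a
small open subgroup fixing $\phi$, and let $f\ne0$ be $B'$-invariant and supported on
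$PB'$. Then $M(\phi\otimes f)(x)$ is a non-zero multiple of
\[
\int_{D^\times}\phi(xa)|Na|^s\,d^\times a=\rho(x)^{-s}.
\]
For almost all $v$, the group $\mathbf G(\mathcal O_v)$ is transitive on
$\Omega/D^\times$ and fixes both $Mw^0$ and $\rho^{-s}$. So these functions are
proportional. Moreover $Mw^0\ne0$ for almost all $v$, by (i), since
$Z(w^0,w^0)\ne0$.

(iii) In the integral for $M(\gamma w)$, substitute $h=\mathbf dh'\mathbf d^{-1}$.
On $U\backslash H$ we have $dh=|\nu|^3dh'$. By \eqref{sim} and
Proposition~\ref{sk}(a),
\begin{align*}
M(\gamma w)(x)&=|\nu|^{3}\cdot|\nu|^{-n}\cdot\chi_v(\nu)|\nu|^{-z_v-3/2}\,
Mw(\gamma^{-1}x)\\
&=\chi_v(\nu)|\nu|^{-s}Mw(\gamma^{-1}x).
\end{align*}
By \eqref{rho} this equals $\chi_v(\nu)Mw(x)$. Apply (i) to
$\gamma w-\chi_v(\nu)w$.
\end{proof}

\section{Proofs of Theorems \ref{main1} and \ref{main2}}\label{proofs}
\begin{proof}[Proof of Theorem \ref{main2}]
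At the finite places fix $w_v$ as in Lemma~\ref{finite}(ii), and let $w_\iota$
vary. Let $\lambda=\gamma/\sqrt\nu\in\Lambda$. Since $\nu$ is totally positive,
$\prod_{v<\infty}\chi_v(\nu)=1$. So Lemma~\ref{finite}(iii) and \eqref{rallis} give
\[
(\vartheta_{\gamma_fw},\vartheta_{w'})=(\vartheta_w,\vartheta_{w'})
\quad\text{for all }w'.
\]
Taking $w'=w$ and $w'=\gamma_fw$ shows that $\vartheta_{\gamma_fw}=\vartheta_w$. By
Lemma~\ref{move}, $\vartheta_w$ is a function on $\Lambda\backslash G$.

By Lemmas~\ref{real} and \ref{finite}(i), we can choose $w_\iota$ and $w'$ so that
no factor in \eqref{rallis} vanishes. Hence some $\vartheta_w$ is non-zero. By
\eqref{rallis} again, $(\vartheta_w,\vartheta_w)=c\,Z_\iota(w_\iota,w_\iota)$ with
$c>0$ independent of $w_\iota$. By Lemma~\ref{real}, the map
$w_\iota\mapsto\vartheta_w$ therefore embeds $A_\q$ in $L^2(\Lambda\backslash G)$.
\end{proof}

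\begin{proof}[Proof of Theorem \ref{main1}]
By Theorem~\ref{main2}, the $A_\q$-summand of \eqref{mats} contains a non-zero class
of type $(n-2,n-2)$. This summand is stable under multiplication by the K\"ahler
class. By the hard Lefschetz theorem, it contains non-zero classes of type $(p,p)$
throughout the stated range. If $\binom n2$ is even, this includes the middle degree.

If $\binom n2$ is odd, Hirzebruch proportionality shows that $X_\Lambda$ has negative
Euler characteristic. So it has cohomology in some odd degree, and hence, by hard
Lefschetz, in degree $\binom n2$. Non-zero classes of odd degree are not invariant,
since $X_u$ has no odd cohomology.
\end{proof}

\section{Special cycles in a finite cover}\label{cycles}
We now prove the finite-index statement without theta series. The two cycles are
taken from \cite{ms}, and separating cycles by congruences is an idea of \cite{mr}.
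One inequality replaces the classification in \cite[\S3.3]{ms}. For related
restrictions on the components of a cycle class, see \cite{mondal}.

\begin{proposition}
Let $n\ge5$. Suppose that the Cartan involution is conjugation by an element
$J_0\in E$ that is diagonal in an orthogonal basis $e_1,\dots,e_n$ of $V$. Then
$m(A_\q,\Gamma)>0$ for some subgroup $\Gamma\subset\Lambda$ of finite index.
\end{proposition}
\begin{proof}
Put $T=e_1\langle e_1,\cdot\,\rangle$ and $J=J_0\operatorname{diag}(-1,1,\dots,1)$.
These are $F$-rational elements of the diagonal Cartan subalgebra, proportional to
$(1,0,\dots,0)$ and $(-1,1,\dots,1)$. Their centralisers are
$G_1=U(1)\times\SO(n-1,\mathbb H)$ and $G_2=U(1,n-1)$. The orbits $X_1,X_2$ of the
base point are complex, transverse and of complementary dimension.

The function $t(g)=\tr(gTg^{-1}J)$ is left $G_2$-invariant and right
$G_1$-invariant. So $gX_1$ can meet $X_2$ only if $|t(g)|\le R:=\max_K|t|$. As a
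non-zero matrix coefficient of the adjoint representation, $t$ is unbounded on $G$.
By density, there is a $g\in\mathbf G(F)$ with $|t(g)|>R$.

Let $\gamma$ lie in the principal congruence subgroup $\Gamma(m)$. Then
$t(\gamma g)-t(g)$ lies in $m$ times a fixed fractional ideal, and it is uniformly
bounded at the real places $v\ne\iota$. For large $m$ it is therefore either zero or
larger than $|t(g)|+R$ in absolute value. In both cases $|t(\gamma g)|>R$. So, with
$\Gamma=\Lambda\cap\Gamma(m)$, the compact cycles $C_1,C_2$ in $X_\Gamma$ covered by
$gX_1,X_2$ are disjoint. Thus the Poincar\'e dual $[C_1]$ has integral zero over
$C_2$.

The invariant part of $[C_1]$ is a positive multiple of the $K$-average of the
conormal volume form of $X_1$, as one sees by pairing with invariant forms. Every
$K$-translate of that form is non-negative on complex subspaces, and the form itself
is positive on the tangent space of $X_2$. So the invariant part has positive
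integral over $C_2$. Hence a harmonic form belonging to some $A_{\q_x}$, $x\ne0$, has
non-zero integral over $C_2$.

Some $K$-map $\bigwedge\mathfrak p\to A_{\q_x}$ is thus non-zero on the volume element
of $X_2$, which is fixed by $U(1)\times U(n-1)$. The $K$-types with such a fixed
vector are the $j(\epsilon_1-\epsilon_n)$, so one of these occurs in both spaces. A
weight of $\bigwedge\mathfrak p$ is at most $2(n-2)$ at $(1,0,\dots,0,-1)$, so
$j\le n-2$. By (A) and the triangle inequality,
\begin{align*}
(n-2)(x_1-x_n)&\ge\sum_{i<l}|x_i+x_l|\\
&\ge(n-2)(x_1-x_n)+|x_1+x_n|+\sum_{1<i<l<n}|x_i+x_l|.
\end{align*}
Since $n\ge5$, this forces $x_n=-x_1$ and $x_2=\dots=x_{n-1}=0$. So $\q_x=\q$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{bw} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete
subgroups, and representations of reductive groups}, 2nd ed., Amer. Math. Soc., 2000.
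\bibitem{bf} J. H. Bruinier and J. Funke, On the injectivity of the Kudla--Millson
lift and surjectivity of the Borcherds lift, in \emph{Moonshine: the first quarter
century and beyond}, Cambridge Univ. Press, 2010.
\bibitem{gan} W. T. Gan, The Saito--Kurokawa space of $PGSp_4$ and its transfer to
inner forms, in \emph{Eisenstein series and applications}, Progr. Math. 258,
Birkh\"auser, 2008.
\bibitem{hk} M. Harris and S. Kudla, Arithmetic automorphic forms for the
nonholomorphic discrete series of $GSp(2)$, Duke Math. J. 66 (1992).
\bibitem{howe} R. Howe, Transcending classical invariant theory, J. Amer. Math. Soc.
2 (1989).
\bibitem{iy} T. Ikeda and S. Yamana, On the lifting of Hilbert cusp forms to
Hilbert--Siegel cusp forms, Ann. Sci. \'Ec. Norm. Sup\'er. 53 (2020). Numbering as in
arXiv:1512.08878.
\bibitem{li89} J.-S. Li, Singular unitary representations of classical groups,
Invent. Math. 97 (1989).
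\bibitem{li92} J.-S. Li, Non-vanishing theorems for the cohomology of certain
arithmetic quotients, J. Reine Angew. Math. 428 (1992).
\bibitem{lptz} J.-S. Li, A. Paul, E.-C. Tan and C.-B. Zhu, The explicit duality
correspondence of $(Sp(p,q),O^*(2n))$, J. Funct. Anal. 200 (2003).
\bibitem{lzz} Y. Li, M. Zhang and R. Zuffetti, An adelic approach to the
Kudla--Millson lifts over totally real number fields, arXiv:2609.12148.
\bibitem{mr} J. Millson and M. S. Raghunathan, Geometric construction of cohomology
for arithmetic groups I, Proc. Indian Acad. Sci. Math. Sci. 90 (1981).
\bibitem{mondal} A. Mondal, $A_\q$-components of geometric classes in compact
Hermitian locally symmetric spaces, arXiv:1812.03730.
\bibitem{ms} A. Mondal and P. Sankaran, Non-vanishing cohomology classes in uniform
lattices of $\SO(n,\mathbb H)$ and automorphic representations, arXiv:1610.01368.
\bibitem{ms2} A. Mondal and P. Sankaran, Geometric cycles in compact locally
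Hermitian symmetric spaces and automorphic representations, arXiv:1703.03206.
\bibitem{morris} D. W. Morris, \emph{Introduction to arithmetic groups}, Deductive
Press, 2015.
\bibitem{ps} I. Piatetski-Shapiro, On the Saito--Kurokawa lifting, Invent. Math. 71
(1983).
\bibitem{rs} S. Rallis and G. Schiffmann, \emph{Weil representation I. Intertwining
distributions and discrete spectrum}, Mem. Amer. Math. Soc. 231 (1980).
\bibitem{sch} W. Scharlau, \emph{Quadratic and Hermitian forms}, Springer, 1985.
\bibitem{sh} G. Shimura, The special values of the zeta functions associated with
Hilbert modular forms, Duke Math. J. 45 (1978).
\bibitem{vz} D. Vogan and G. Zuckerman, Unitary representations with non-zero
cohomology, Compositio Math. 53 (1984).
\bibitem{weil} A. Weil, Sur la formule de Siegel dans la th\'eorie des groupes
classiques, Acta Math. 113 (1965).
\end{thebibliography}
\end{document}
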